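\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
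\newcommand{\ima}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Willmore problem in Riemannian three-manifolds]{The Willmore Problem in Berger Spheres and Other Riemannian Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every homogeneous metric on $\Sph^3$ close to the round one, we determine the surfaces of positive genus with least Willmore energy. In a Berger sphere with slightly elongated fibres, they are explicit tori that are not Hopf tori. We also prove that, in each positive genus, the least Willmore energy of a closed orientable $3$--manifold is strictly smaller than that of the round sphere, unless the manifold is conformally round. For every metric $C^1$--close to the round one, it is attained by a smooth embedded surface.
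\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, orientable surface of genus $\gamma$, immersed in a Riemannian $3$--manifold $(M,g)$. We study the conformally invariant energies
\[
\mathcal{W}_g(\Sigma)=\int_\Sigma|\mathring A|^2\,d\Sigma
\quad\text{and}\quad
\W_g(\Sigma)=\int_\Sigma \tfrac14H^2+\overline K\,d\Sigma .
\]
Here $\mathring A$ is the traceless part of the second fundamental form $A$, $H=\tr A$, and $\overline K$ is the ambient sectional curvature of the tangent plane. The Gauss--Bonnet Theorem gives $\mathcal W_g=2\W_g+8\pi(\gamma-1)$, and the critical points of either energy are the Willmore surfaces. The \emph{Willmore problem} asks for the number
\[
\beta_\gamma(M,g)=\inf\{\W_g(\Sigma):\Sigma\text{ has genus }\gamma\},\qquad \gamma\geq1,
\]
and for the surfaces that attain it.

\medskip
For the round sphere $(\Sph^3,g_0)$ we simply write $\beta_\gamma$. This infimum is attained, by the work of Simon \cite{Simon} and of Bauer and Kuwert \cite{BK}. Marques and Neves \cite{MN} proved the Willmore conjecture: the least energy in positive genus is $2\pi^2$, and the minimizers are the M\"obius images of the Clifford torus.

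\medskip
Much less is known in other ambient manifolds. Willmore spheres were obtained by perturbation in \cite{Mondino} and \cite{CM}, and variational theories for curvature functionals were developed in \cite{KMS} and \cite{MR}. Small area--constrained tori, for the non--conformal energy $\int H^2$, were constructed in \cite{IMM}. The infimum among tori was discussed in \cite{Wang}, mainly for product manifolds. One basic difficulty is that a minimizing sequence may concentrate at a point.

\medskip
The simplest test cases are the Berger spheres $\Sph^3_\tau$, in which the Hopf fibres of $\Sph^3\subset\C^2$ are scaled by $\tau$. Barros \cite{Barros} found the Willmore surfaces among their Hopf tori. Recently, Rodrigues \cite{Rodrigues} showed that the Clifford torus $\{|z|=|w|\}$ is stable exactly when $\tau\le1$. He produced new Willmore tori bifurcating from it, and proved that the explicit branch among them, which has less energy, is also unstable. This leaves no candidate for the minimizer when $\tau>1$.

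\medskip
We identify the minimizer for $\tau$ near $1$, and more generally for all homogeneous metrics near $g_0$. Regard $\Sph^3$ as the group of unit quaternions $p=z+\qj w$. A positive symmetric endomorphism $B$ of $\ima\HH$ defines the left--invariant metric $g_B(pX,pY)=\ip{BX}{Y}$, and $\Sph^3_\tau$ corresponds to $B=\diag(\tau^2,1,1)$. A unit vector $e\in\ima\HH$ defines the torus
\[
T_e=\{p\in\Sph^3:\ip{pe\bar p}{\qi}=0\}.
\]
All these tori are Clifford tori for $g_0$, but in general they are not congruent for $g_B$.

\begin{maintheorem}[Willmore conjecture in homogeneous spheres]\label{thmA}
There exists $\varepsilon>0$ with the following property. Suppose that the eigenvalues $b_1\le b_2\le b_3$ of $B$ satisfy $1<b_3/b_1<1+\varepsilon$, and let $e$ be a unit eigenvector for $b_1$. Then every closed orientable immersed surface $\Sigma$ of positive genus satisfies
\[
\W_{g_B}(\Sigma)\geq\W_{g_B}(T_e).
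\]
Equality holds if and only if $\Sigma$ is embedded and is a left translate of $T_{e'}$, for some unit eigenvector $e'$ for $b_1$.
\end{maintheorem}

In particular, for $\tau>1$ close to $1$, the unique minimizer in $\Sph^3_\tau$, up to isometries, is
\[
T_{\qj}=\{(z,w)\in\Sph^3:\ima(zw)=0\}.
\]
This is not a Hopf torus. It appears as a minimal surface in \cite{Torralbo}. The constant $\varepsilon$ comes from a compactness argument and is not explicit. Some restriction is necessary, since the conclusion fails for large $\tau$ (see Section \ref{sec:final}).

\medskip
The tool behind Theorem \ref{thmA} also applies to arbitrary metrics and to every genus. The next result plays, for the Willmore problem, the role that the theorems of Aubin \cite{Aubin} and Schoen \cite{Schoen} play for the Yamabe problem.

\begin{maintheorem}[Rigidity of the round sphere]\label{thmB}
Let $(M,g)$ be a closed, connected, orientable Riemannian $3$--manifold, and let $\gamma\geq1$. Then $\beta_\gamma(M,g)\le\beta_\gamma$, with equality if and only if $(M,g)$ is conformally diffeomorphic to the round sphere.
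\end{maintheorem}

Thus the inequality of Marques and Neves characterizes the round conformal class. The strict inequality also prevents concentration, and this leads to the following extension of the theorems of Simon and Bauer--Kuwert.

\begin{maintheorem}[Existence of minimizers]\label{thmC}
For each $\gamma\geq1$ there is a $C^1$--neighbourhood of $g_0$ such that, for every smooth metric $g$ in it, $\beta_\gamma(\Sph^3,g)$ is attained by a smooth embedded surface of genus $\gamma$.
\end{maintheorem}

For instance, Berger spheres with $\tau$ near $1$ contain embedded Willmore surfaces of a given genus $\gamma\geq2$. To our knowledge, no such surface was known for $\tau\neq1$.

\medskip
As in \cite{CM,IMM,Mondino}, we study how the energy varies along the M\"obius orbit of a Willmore surface when the metric is perturbed. For left--invariant perturbations, the first variation is a matrix--valued function on the unit ball of $\HH$. Our main observation is that, after division by $(1-|a|^2)^3$, it solves a first order elliptic system (Theorem \ref{thm:fueter}). This system is the Euclidean massless field equation of spin two, whose conformal covariance is classical \cite{Penrose}. For the Clifford torus we solve it in closed form, and for a general surface we use its unique continuation property.

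\medskip
The paper is organized as follows. Section \ref{sec:conv} fixes the notation. Section \ref{sec:first} treats the first variation with respect to the metric, and Section \ref{sec:cliff} computes it for the Clifford torus. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section \ref{sec:final} contains final remarks. Appendix \ref{app:aux} states the results we quote, and Appendix \ref{app:proofs} proves two auxiliary lemmas.

\section{Conventions and notations}\label{sec:conv}

Surfaces are closed, connected and orientable, and $N$ is a unit normal. In $\Sph^3$, geometric quantities refer to $g_0$ unless another metric is indicated, and $\W_0=\W_{g_0}$. By the Gauss--Bonnet Theorem,
\begin{equation}\label{eq:total}
\int_\Sigma(1+|A|^2)\,d\Sigma\le4\W_0(\Sigma)+8\pi\gamma .
\end{equation}

We write $e_0,e_1,e_2,e_3$ for $1,\qi,\qj,\qk$, and $\Ad_\nu X=\nu X\nu^{-1}$. Sums over $m$ run from $1$ to $3$. Symmetric endomorphisms of $\ima\HH$ are identified with left--invariant symmetric $2$--tensors. They are paired by $\ip{h}{k}=\tr(hk)$, and $|h|$ is the corresponding norm. The symmetrized product is $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$.

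\medskip
M\"obius transformations may reverse orientation. Those that preserve it have the form $p\mapsto\lambda F_a(p)\nu^{-1}$, where $\lambda,\nu\in\Sph^3$ and
\[
F_a(p)=(p+\bar a)(1+ap)^{-1},\qquad a\in\B^4=\{a\in\HH:|a|<1\}.
\]
Put $u=1+ap$ and $\sigma=(1-|a|^2)/|u|^2$. Direct computations give
\begin{gather}
dF_a(pX)=\sigma\,F_a(p)\Ad_uX,\label{eq:dF}\\
F_b(F_a(p))=(1+\bar ba)\,F_{a'}(p)\,(1+b\bar a)^{-1},\qquad a'=(1+b\bar a)^{-1}(a+b).\label{eq:comp}
\end{gather}
Hence $F_a^*h=\sigma^2h_a$ for left--invariant $h$, where $h_a(pX,pY)=\ip{h\Ad_uX}{\Ad_uY}$.

\section{First variation with respect to the metric}\label{sec:first}

Given a surface $\Sigma$ in $(M,g)$ and a symmetric $2$--tensor $k$, define
\[
\TT_\Sigma(k)=\left.\frac{d}{dt}\right|_{t=0}\W_{g+2tk}(\Sigma).
\]
The second fundamental form for $g+2k$ is a multiple of $A+O(|\nabla k|)$. Both the factor and the correction depend smoothly on $k$, $\nabla k$ and the tangent plane. Differentiating $\frac12\mathcal W$, we obtain
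\begin{equation}\label{eq:T}
\TT_\Sigma(k)=\int_\Sigma\big\langle\mathring A,\ \nabla_Nk-2(\nabla_{\cdot}k)(N,\cdot)+A*k\big\rangle\,d\Sigma,
\end{equation}
where $A*k$ is bilinear in $A$ and $k$. For the same reason, if $k$ is $C^1$--small, the densities $|\mathring A|^2d\Sigma$ for $g_0$ and $g_0+2k$ differ by at most
\begin{equation}\label{eq:dens}
C\big(|k||A|^2+|\nabla k||A|+|\nabla k|^2\big)\,d\Sigma,
\end{equation}
and
\begin{equation}\label{eq:taylor}
\W_{g_0+2k}(\Sigma)=\W_0(\Sigma)+\TT_\Sigma(k)+O(\|k\|_{C^1}^2)\int_\Sigma(1+|A|^2)\,d\Sigma .
\end{equation}

We call $\phi g+\Lie_Xg$ a \emph{trivial} tensor, where $\phi$ is a function and $X$ is a vector field. If $\Sigma$ is Willmore, then $\TT_\Sigma$ vanishes on trivial tensors, by the invariance of $\W$ under conformal changes and diffeomorphisms.

\medskip
For $\Sigma$ in $(\Sph^3,g_0)$, define traceless symmetric matrices $\Phi_\Sigma(a)$ and $\Psi_\Sigma(a)$ by
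\[
\ip{\Phi_\Sigma(a)}{h}=\TT_{F_a(\Sigma)}(h)=\TT_\Sigma(h_a),\qquad \Phi_\Sigma(a)=(1-|a|^2)^3\,\Psi_\Sigma(a).
\]
They are smooth in $a\in\B^4$. Under rotations,
\begin{equation}\label{eq:equiv}
\Phi_{\lambda\Sigma\nu^{-1}}(0)=\Ad_\nu\Phi_\Sigma(0)\Ad_\nu^{-1}.
\end{equation}

\begin{theorem}\label{thm:fueter}
If $\Sigma$ is a Willmore surface in the round sphere, then
\begin{equation}\label{eq:fueter}
\sum_m(\partial_{e_mc}\Psi_\Sigma)\,e_m=0\qquad\text{on }\B^4,\text{ for every }c\in\HH .
\end{equation}
Equivalently, each row $\psi\colon\B^4\to\ima\HH$ of $\Psi_\Sigma$ satisfies Fueter's equation $\sum_{l=0}^3(\partial_l\psi)e_l=0$.
\end{theorem}

\begin{proof}
We begin at $a=0$. For $h=e_m\odot e_n$ we have $h_a=u^{-1}e_mu\odot u^{-1}e_nu$. Write $cp=\phi+q$, with $\phi$ real and $q$ imaginary. At $a=0$, the derivative of $u^{-1}Xu$ in the direction $e_mc$ is $2X\times y_m$, where
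\[
y_m=\ima(e_mcp)=\phi e_m+e_m\times q .
\]
Therefore,
\[
\sum_m\partial_{e_mc}(e_m\odot e_n)_a=2\sum_m\big((e_m\times y_m)\odot e_n+e_m\odot(e_n\times y_m)\big)=2q_nI-6\,q\odot e_n .
\]
Now $d\phi(pX)=-\ip qX$, and $E_n(p)=pe_n$ is a Killing field. So this tensor equals $2q_ng_0+3\Lie_{\phi E_n}g_0$, which is trivial. It follows that $\sum_m(\partial_{e_mc}\Phi_\Sigma)(0)e_m=0$.

\medskip
Next, apply this identity to the Willmore surface $F_a(\Sigma)$. By \eqref{eq:comp} and \eqref{eq:equiv},
\[
\Phi_{F_a(\Sigma)}(b)=\Ad_{1+b\bar a}\Phi_\Sigma(a')\Ad_{1+b\bar a}^{-1},\qquad a'=a+(1-|a|^2)b+O(|b|^2).
\]
This time write $c\bar a=q_0+q$, and let $\Omega_mX=(q_0e_m+e_m\times q)\times X$. With $\Phi=\Phi_\Sigma$, we get
\[
\sum_m\big((1-|a|^2)\,\partial_{e_mc}\Phi+2\Omega_m\Phi-2\Phi\Omega_m\big)e_m=0 .
\]
Since $\Phi$ is symmetric and traceless, $\sum_m\Omega_m\Phi e_m=-\Phi q$. Also $\sum_m\Omega_me_m=2q$. Thus
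\[
(1-|a|^2)\sum_m(\partial_{e_mc}\Phi)e_m=6\Phi q .
\]
This is \eqref{eq:fueter}, because $\partial_{e_mc}(1-|a|^2)^3=6q_m(1-|a|^2)^2$. The second formulation follows from the identity $\sum_m\partial_{e_mc}\psi_m=-\ip{c}{\sum_l(\partial_l\psi)e_l}$.
\end{proof}

Applying the conjugate operator, we see that distributional solutions of Fueter's equation are harmonic, and hence real--analytic. We will also need to know that the solutions above are not all zero.

\begin{proposition}\label{prop:nonzero}
Let $\Sigma\subset\Sph^3$ be an embedded Willmore surface of positive genus. Then $\Phi_{G(\Sigma)}(0)\neq0$ for some M\"obius transformation $G$.
\end{proposition}

\begin{proof}
Suppose otherwise. Let $\mathcal N$ be the space of smooth complex symmetric $2$--tensors annihilated by $\TT_{G(\Sigma)}$ for every $G$. It is closed, and it contains the trivial and the left--invariant tensors. It is preserved by $k\mapsto\sigma_G^{-2}G^*k$, where $G^*g_0=\sigma_G^2g_0$. Hence it is preserved by $O(4)$ and, by differentiation, by
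\[
k\mapsto\Lie_Zk+2zk,\qquad Z=\nabla z .
\]
The form $\omega=z\,dw-w\,dz$ is left--invariant. From $Zz=-z^2$ and $Zw=-zw$ we get $\Lie_Z\omega=-2z\omega$. So the last operator sends $z^n\omega^2$ to $-(n+2)z^{n+1}\omega^2$. By induction, $z^n\omega^2\in\mathcal N$ for all $n\geq0$.

\medskip
Let $V_n$ be the irreducible representation of $\Sph^3$ of dimension $n+1$. Under left and right translations, the Peter--Weyl Theorem decomposes vector fields as $\bigoplus_nV_n\otimes(V_n\otimes V_2)$, and traceless symmetric tensors as $\bigoplus_nV_n\otimes(V_n\otimes V_4)$. Thus the types $V_n\otimes V_{n'}$ that occur, each exactly once, have $n-n'$ even and satisfy
\[
|n-n'|\le2\le n+n'\ \text{ for vector fields},\qquad |n-n'|\le4\le n+n'\ \text{ for tensors}.
\]
The conformal vector fields are the types with $n+n'=2$. On every other type, the traceless part of $X\mapsto\Lie_Xg_0$ is injective. Hence all tensor types with $|n-n'|\le2$ are trivial. The tensor $z^n\omega^2$ has extreme right weight, so it generates the type $(n,n+4)$. The reflection $p\mapsto\bar p$ exchanges this type with $(n+4,n)$. By density, $\mathcal N$ contains every smooth tensor.

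\medskip
Now let $k$ be an extension of $\mathring A$, multiplied near $\Sigma$ by the signed distance to $\Sigma$. By \eqref{eq:T}, $\TT_\Sigma(k)=\int_\Sigma|\mathring A|^2>0$, a contradiction.
\end{proof}

\section{Clifford tori in homogeneous spheres}\label{sec:cliff}

Let $T=T_{\qi}=\{|z|=|w|\}$, and write $\Phi=\Phi_T$ and $\Psi=\Psi_T$. If $\Ad_\nu\qi=e$, then $T_e=T\nu^{-1}$. So, after conjugating $B$, any statement about $T_e$ becomes a statement about $T$.

\begin{lemma}\label{lem:critical}
If $e$ is an eigenvector of $B$, then $T_e$ is both minimal and Willmore for $g_B$.
\end{lemma}

\begin{proof}
We may assume $e=\qi$. Given $p\in T$, the map $q\mapsto-(p\qi\bar p)\,q\,\qi$ is an isometry of $g_B$. It fixes $p$ and changes the sign of $\ip{q\qi\bar q}{\qi}$. So it preserves $T$ and reverses its normal at $p$. The mean curvature vector and the gradient of $\W_{g_B}$ are invariant normal fields, so they vanish at $p$.
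\end{proof}

\begin{proposition}\label{prop:formula}
Let $\chi(\zeta)=3(1-\zeta^2)(1+\zeta^2)^{-5/2}$ for $|\zeta|<1$, and let $\ell_s=(1,i\cos s,i\sin s)\in\C^3$. For every $e\in\ima\HH=\R^3$,
\begin{equation}\label{eq:formula}
\ip{\Psi(a)e}{e}=\pi\int_0^{2\pi}\chi\big(\ip{a\qi\bar a}{\ell_s}\big)\,\ip{e}{\ell_s}^2\,ds,
\end{equation}
where the inner product is extended bilinearly.
\end{proposition}

\begin{proof}
The torus $T$ is invariant under left and right multiplication by $e^{\qi t}$. Moreover,
\[
F_a(e^{\qi t}p)=e^{\qi t}F_{ae^{\qi t}}(p)\quad\text{and}\quad F_a(pe^{\qi t})=F_{e^{\qi t}a}(p)e^{\qi t}.
\]
By \eqref{eq:equiv}, $\Psi$ is a function of $X=a\qi\bar a\in\B^3$, equivariant under rotations about $\qi$.

\medskip
Let $\psi$ be a row of $\Psi$, regarded as a vector field on $\B^3\setminus\{0\}$. For $y\in\HH$ we have $\partial_{ya}X=2\rea(y)X+2\ima(y)\times X$. Taking $c=a$ and $c=qa$ in \eqref{eq:fueter}, with $q$ imaginary, we obtain
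\[
\ip{X}{\curl\psi}=0\quad\text{and}\quad\ip{q\times X}{\curl\psi}=\ip qX\diverg\psi .
\]
Thus $\curl\psi=0$ and $\diverg\psi=0$. The entries of $\Psi$ are therefore harmonic in $X$, also at the origin, where they are bounded. Since $\Psi$ is symmetric and traceless, it is the Hessian of a harmonic function on $\B^3$. By averaging, we may take this function to be axially symmetric. Such a function is determined by its values on the axis. The right--hand side of \eqref{eq:formula} is also the Hessian of an axially symmetric harmonic function. Hence it suffices to verify \eqref{eq:formula} for $e=\qi$ and $a\in(0,1)$.

\medskip
Use the coordinates $p=\cos t\,e^{\qi\theta}+\qj\sin t\,e^{\qi\varphi}$, in which $T=\{t=\pi/4\}$. For a metric $l_0^2dt^2+l_1^2d\theta^2+l_2^2d\varphi^2$ whose coefficients depend only on $t$,
\[
\W(T)=\pi^2\,l_1l_2\,l_0^{-2}\big(\partial_t\log(l_2/l_1)\big)^2 .
\]
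The functional $\TT_T$ is invariant under the translations and reflections of $\theta$ and of $\varphi$. Averaging a tensor $k$ under them makes it diagonal. Let $k_0,k_1,k_2$ be its averaged entries in the orthonormal frame along $\partial_t,\partial_\theta,\partial_\varphi$. If $\tr k=1$, then, at $t=\pi/4$,
\begin{equation}\label{eq:axis}
\frac{\TT_T(k)}{2\pi^2}=k_1+k_2-2k_0+\partial_t(k_2-k_1)=1-3k_0+\partial_t(2k_2+k_0).
\end{equation}
We apply this to $k=(\qi\otimes\qi)_a=\xi\otimes\xi$, where
\[
\xi=pu^{-1}\qi u=|u|^{-2}\big(p\qi+a^2\qi p+2a(\qi-\ip p\qi p)\big).
\]
Put $\kappa=2a/(1+a^2)$ and $r=\sqrt{1-\kappa^2\cos^2t}$. The components of $\xi$ along $\partial_t$ and $\partial_\varphi$ are
\[
\xi_0=\frac{-\kappa\sin t\sin\theta}{1+\kappa\cos t\cos\theta},\qquad\xi_2=\frac{\sqrt{1-\kappa^2}\,\sin t}{1+\kappa\cos t\cos\theta}.
\]
Averaging their squares gives
\[
k_0=\frac{\kappa^2\sin^2t}{r(1+r)},\qquad k_2=\frac{(1-\kappa^2)\sin^2t}{r^3}.
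\]
At $t=\pi/4$ we have $\kappa^2=2(1-r^2)$ and $\partial_tr=(1-r^2)/r$. Therefore,
\[
1-3k_0+\partial_tk_0=\frac{2r^2-1}{r^3},\qquad2\partial_tk_2=\frac{(2r^2-1)(5r^2-3)}{r^5}.
\]
So \eqref{eq:axis} equals $3(2r^2-1)^2r^{-5}$. Since $r^2=(1+a^4)/(1+a^2)^2$, this is $(1-a^2)^3\chi(a^2)$, as required.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $\Phi(0)=9\pi^2\,\qi\otimes\qi-3\pi^2I$ and, as quadratic forms,
\[
\Phi(a)+3\pi^2I\geq\pi^2|a|^2I\qquad\text{for every }a\in\B^4 .
\]
\end{corollary}

\begin{proof}
Let $R=|a|^2$ and $\Lambda=(1+R^2)(1-R^2)^{-5/2}$. The Taylor coefficients of $\chi$ in $\zeta^2$ alternate in sign, so $|\chi(\zeta)-3|\le3(\Lambda-1)$ for $|\zeta|\le R$. Note that $|\ip{a\qi\bar a}{\ell_s}|\le R$.

Let $e$ be a unit vector and $c=\ip e\qi^2$. The mean values of $\ip e{\ell_s}^2$ and $|\ip e{\ell_s}|^2$ are $(3c-1)/2$ and $(1+c)/2$. This gives the formula for $\Phi(0)$, and also
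\[
\ip{\Phi(a)e}{e}\geq3\pi^2(1-R)^3\big((4-\Lambda)c-\Lambda\big).
\]
Set
\[
\rho=(1-R)^3\Lambda=\frac{1+R^2}{(1+R)^2}\sqrt{\frac{1-R}{1+R}},
\]
which decreases with $R$. If $R\le\frac12$, then $\Lambda<4$, so the lower bound is at least $-3\pi^2\rho$; moreover $\rho\le(1+R)^{-1}\le1-\frac R3$. If $R\geq\frac12$, the lower bound is at least $-6\pi^2\rho$; moreover $2\rho\le\frac{10}{9\sqrt3}<1-\frac R3$.
\end{proof}

After scaling, the metrics of Theorem \ref{thmA} have $B=I+2h$, where $h\geq0$ is small, nonzero and singular. Define
\[
\mathcal F(a,h)=\W_{g_0+2h}(F_a(T))=\W_{g_0+2h_a}(T).
\]
If $0\le\eta_2\le\eta_3$ are the eigenvalues of $h$, the energy of $T_e$, for any unit $e\in\ker h$, is
\begin{equation}\label{eq:Fstar}
\mathcal F_*(h)=\mathcal F\big(0,\diag(0,\eta_2,\eta_3)\big)=2\pi^2-3\pi^2\tr h+O(|h|^2).
\end{equation}
Let $\mathcal E_g(T)$ denote the Euler--Lagrange operator of $\W_g$, evaluated on $T$.

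\begin{lemma}\label{lem:finite}
There are $c,C>0$ with the following property. Let $|a|\le\frac12$, let $h\geq0$ be small and singular, and put $D=h_{11}+|a|^2|h|$. Then
\[
\mathcal F(a,h)-\mathcal F_*(h)\geq cD\quad\text{and}\quad\|\mathcal E_{g_0+2h_a}(T)\|_\infty^2\le C|h|D .
\]
\end{lemma}

\begin{proof}
Let $h'$ be obtained from $h$ by replacing $h_{12}$ and $h_{13}$ with zero. Since $h\geq0$, we have $|h-h'|^2\le C|h|h_{11}$. The Euler--Lagrange operator is smooth in $(a,h)$. It vanishes when $h=0$ and, by Lemma \ref{lem:critical}, at $(0,h')$. So it is bounded by $C(|a||h|+|h-h'|)$, which proves the second estimate.

\medskip
The function $\mathcal R(a,h)=\mathcal F(a,h)-2\pi^2-\ip{\Phi(a)}h$ is smooth and vanishes to second order at $h=0$. It is even in $a$, because $F_{-a}(p)=-F_a(-p)$. Hence
\[
\mathcal R(a,h)-\mathcal R(0,h)=O(|a|^2|h|^2).
\]
Next, $\mathcal R(0,\cdot)$ is invariant under rotations about $\qi$, and so it is even in $(h_{12},h_{13})$. Hence $\mathcal R(0,h)-\mathcal R(0,h')=O(|h|h_{11})$.

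A rotation about $\qi$ diagonalizes $h'$. By Cauchy interlacing and $\tr h'=\tr h$, the result may be taken within $Ch_{11}$ of $\diag(0,\eta_2,\eta_3)$. Passing from one to the other changes $\mathcal R(0,\cdot)$ by $O(|h|h_{11})$. Altogether,
\[
\mathcal F(a,h)-\mathcal F_*(h)=\ip{\Phi(a)+3\pi^2I}{h}+O(|h|D).
\]
By Corollary \ref{cor:lower}, the main term is at least $\pi^2|a|^2\tr h$. Since $\Phi$ is even, it is also at least $9\pi^2h_{11}-C|a|^2|h|$. A convex combination of the two bounds proves the first estimate.
\end{proof}

\section{The Willmore conjecture in homogeneous spheres}\label{sec:A}

Let $\mathbb T^2=\R^2/(2\pi\Z)^2$ and $x(\theta,\varphi)=\frac1{\sqrt2}(e^{\qi\theta}+\qj e^{\qi\varphi})$. Let $\mathcal Z$ be the ten--dimensional space of maps $Z\circ x$, where $Z$ is a conformal vector field of $\Sph^3$.

We say that immersions $f_j\colon\mathbb T^2\to\Sph^3$ \emph{converge conformally} to $x$ if $f_j\to x$ in $W^{2,2}$ and $f_j^*g_0=e^{2s_j}\mu_j$, where the functions $s_j$ are uniformly bounded and the metrics $\mu_j\to x^*g_0$ have constant coefficients. The next lemma is proved in Appendix \ref{app:proofs}.

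\begin{lemma}\label{lem:coercive}
Suppose that $g_j\to g_0$ smoothly, that $f_j$ converges conformally to $x$, and that $f_j-x$ is $L^2$--orthogonal to $\mathcal Z$. Let $\delta_j=\|f_j-x\|_{W^{2,2}}$. Then there are $c,C>0$ such that, for all large $j$,
\[
\W_{g_j}(f_j)\geq\W_{g_j}(T)+c\delta_j^2-C\|\mathcal E_{g_j}(T)\|_\infty\,\delta_j .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that the theorem is false. Then there are metrics $g_j=g_0+2h_j$, with $h_j\geq0$ nonzero and singular and $h_j\to0$, and immersions $f_j$ of positive genus such that
\begin{equation}\label{eq:contra}
\W_{g_j}(f_j)\le\mathcal F_*(h_j),
\end{equation}
but $f_j$ is not an embedding onto a left translate of any $T_e$ with $e\in\ker h_j$. We pass to subsequences freely. We may also compose $f_j$ with a rotation, provided that we conjugate $h_j$ accordingly.

\begin{claim}\label{claim:tori}
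We may assume that $f_j=F_{a_j}\circ\tilde f_j$, where $\tilde f_j$ converges conformally to $x$.
\end{claim}

\begin{proof}
First we bound the genus. For $B=\diag(b_1,b_2,b_3)$ near $I$, with $b_3$ the largest entry, the map
\[
p\mapsto\Big(\sqrt{b_1+b_2-b_3}\;p,\ \tfrac12\sqrt{b_3-b_1}\;p\qi\bar p,\ \tfrac12\sqrt{b_3-b_2}\;p\qj\bar p\Big)
\]
embeds $(\Sph^3,g_B)$ isometrically in $\R^{10}$. It tends smoothly to the standard inclusion as $B\to I$. So the image of $f_j$ has Euclidean Willmore energy at most $(1+o(1))\W_{g_j}(f_j)\le2\pi^2+o(1)$. By Theorem \ref{thm:round}(c), the genus is bounded. Then \eqref{eq:total} and \eqref{eq:dens} give $\W_0(f_j)\le2\pi^2+o(1)$. By Theorem \ref{thm:round}(b), the surfaces are tori for large $j$.

\medskip
By Theorem \ref{thm:compact}, $f_j=G_j\circ\tilde f_j$, where $G_j$ is M\"obius and $\tilde f_j$ converges weakly. By Lemma \ref{lem:weak} and Theorem \ref{thm:reg}, the limit is a smooth conformal immersion of energy $2\pi^2$. So it parametrizes a M\"obius image of $T$. After adjusting $G_j$ and making an affine change of coordinates, the limit is $x$. Since $T$ is invariant under a reflection, we may also assume that $G_j$ preserves orientation. After a rotation, $G_j=F_{a_j}$.

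\medskip
Finally, write $\tilde f_j^*g_0=e^{2s_j}\mu_j$. Then $4\W_0(\tilde f_j)=\int|e^{-s_j}\Delta_{\mu_j}\tilde f_j|^2d\mu_j$, and the functions $e^{\pm s_j}$ are bounded and converge in measure. So $e^{-s_j}\Delta_{\mu_j}\tilde f_j$ converges weakly in $L^2$, and its norm converges to the norm of the limit. Hence $\Delta_{\mu_j}\tilde f_j$ converges strongly, and $\tilde f_j\to x$ in $W^{2,2}$.
\end{proof}

\begin{claim}\label{claim:center}
We have $a_j\to0$.
\end{claim}

\begin{proof}
Assume that $a_j\to a$, with $|a|\le1$, and that $h_j/|h_j|\to h$. By \eqref{eq:T},
\[
\TT_f(h)=\int\ip{\mathring A}{P_1\mathring A+HP_2+P_3}\,d\Sigma .
\]
The coefficients $P_l$ are linear in $h$ and depend smoothly on the left translate of the tangent plane to the identity. For $f=F_a\circ\tilde f$, we express this integral through the geometry of $\tilde f$, which we mark with tildes. By \eqref{eq:dF},
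\[
\TT_f(h)=\int\ip{\mathring{\tilde A}}{\tilde P_1\mathring{\tilde A}+\sigma H\tilde P_2+\sigma\tilde P_3}\,d\tilde\Sigma,\qquad\sigma H=\tilde H+2\partial_{\tilde N}\log\sigma,
\]
where $\tilde P_l$ is formed with $h_a$ in place of $h$, and is uniformly bounded.

Along our sequence, the first factor converges strongly in $L^2$. The second factor is bounded in $L^2$, because $\int(\frac14\sigma^2H^2+\sigma^2)\,d\tilde\Sigma=\W_0(f)$. Along a subsequence it also converges almost everywhere, since $1+ax$ vanishes at one point at most. Hence it converges weakly. So $\TT_{f_j}(h_j)/|h_j|$ has a limit that depends only on $a$, $h$ and $x$. The same argument applies with $x$ in place of $\tilde f_j$. By Corollary \ref{cor:lower},
\[
\TT_{f_j}(h_j)=\ip{\Phi(a_j)}{h_j}+o(|h_j|)\geq(-3\pi^2+\pi^2|a_j|^2)\tr h_j+o(|h_j|).
\]
On the other hand, $\W_0(f_j)\geq2\pi^2$. So \eqref{eq:taylor}, \eqref{eq:Fstar} and \eqref{eq:contra} give
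\[
\TT_{f_j}(h_j)\le-3\pi^2\tr h_j+O(|h_j|^2).
\]
Therefore $a=0$.
\end{proof}

By the implicit function theorem, we may compose $\tilde f_j$ with M\"obius transformations tending to the identity so that $\tilde f_j-x$ becomes orthogonal to $\mathcal Z$. After a further rotation, we still have $f_j=F_{a_j}\circ\tilde f_j$, with $a_j\to0$ and $\tilde f_j$ converging conformally to $x$.

Apply Lemma \ref{lem:coercive} to $\tilde f_j$ and the metrics $g_0+2(h_j)_{a_j}$, which are conformal to $F_{a_j}^*g_j$. Together with Lemma \ref{lem:finite} and \eqref{eq:contra}, it yields
\[
0\geq cD_j+c\delta_j^2-C\sqrt{|h_j|D_j}\;\delta_j,\qquad D_j=(h_j)_{11}+|a_j|^2|h_j| .
\]
For large $j$, this forces $D_j=\delta_j=0$. Thus $a_j=0$, $f_j=x$ and $\qi\in\ker h_j$, contrary to the choice of $f_j$.
\end{proof}

\section{Rigidity of the round sphere}\label{sec:B}

Following the dichotomy of the Yamabe problem, we use small surfaces when $g$ is not locally conformally flat, and a global argument when it is.

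\begin{proposition}\label{prop:local}
If $(M,g)$ is not locally conformally flat, then $\beta_\gamma(M,g)<\beta_\gamma$.
\end{proposition}

\begin{proof}
We first recall the conformal normal form at a point $p$. By prescribing the $3$--jet of a conformal factor, we can make the Schouten tensor and the totally symmetric part of its derivative vanish at $p$. In dimension three, the curvature then vanishes at $p$. Its derivative is a linear function of the Cotton--York tensor $Y=Y(p)$, which is a traceless symmetric matrix. In normal coordinates $y$, the new metric is
\begin{equation}\label{eq:normal}
\delta+2k_Y+O(|y|^4),
\end{equation}
where $k_Y$ is a cubic polynomial tensor that depends linearly and $SO(3)$--equivariantly on $Y$.

For a Willmore surface $S\subset\R^3$, define a traceless symmetric matrix $Q(S)$ by $\ip{Q(S)}Y=\TT_S(k_Y)$. By scale invariance, in these coordinates,
\begin{equation}\label{eq:small}
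\W_g(rS)=\W_\delta(S)+r^3\ip{Q(S)}Y+O(r^4).
\end{equation}

Let $\Sigma\subset\Sph^3$ be an embedded minimizer of genus $\gamma$.

\begin{claim}
Some M\"obius image $S\subset\R^3$ of $\Sigma$ has $Q(S)\neq0$.
\end{claim}

\begin{proof}
Suppose otherwise. Let $k$ be any smooth symmetric tensor on $\R^3$. Apply \eqref{eq:normal} to $\delta+2tk$ and differentiate at $t=0$. We find that, near the origin, $k$ is the sum of a trivial tensor, some $k_Y$, and $O(|y|^4)$. Hence $\TT_{rS}(k)=O(r^4)$ for every compact M\"obius image $S$ of $\Sigma$, locally uniformly in $S$ and $k$.

Let $\Sigma'\subset\Sph^3$ be a M\"obius image of $\Sigma$, and let $b\in\Sph^3$ satisfy $-\bar b\notin\Sigma'$. In stereographic coordinates centred at $\bar b$, the map $F_{tb}$ is the dilation by $r=(1-t)/(1+t)$. Therefore,
\[
\Phi_{\Sigma'}(tb)=O((1-t)^4)\quad\text{and}\quad\Psi_{\Sigma'}(tb)=O(1-t),
\]
locally uniformly in $b$. So $\Psi_{\Sigma'}$ extends continuously by zero across an open part of $\partial\B^4$. The extension solves the first order system of Theorem \ref{thm:fueter} in the sense of distributions, and so it is real--analytic. Thus $\Psi_{\Sigma'}\equiv0$ for every $\Sigma'$. This contradicts Proposition \ref{prop:nonzero}.
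\end{proof}

By the Weyl--Schouten Theorem, we may choose $p$ with $Y\neq0$. Traceless symmetric matrices form a nontrivial irreducible representation of $SO(3)$. So the function
\[
O\mapsto\ip{Q(OS)}Y=\ip{OQ(S)O^{-1}}Y
\]
on $SO(3)$ has mean zero and does not vanish identically. Choose $O$ where it is negative. Then \eqref{eq:small}, applied to $OS$ with small $r$, proves the proposition.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $(M,g)$ be closed, connected, orientable and locally conformally flat. If it is not conformally diffeomorphic to the round sphere, then $\beta_\gamma(M,g)\le4\pi$.
\end{proposition}

\begin{proof}
Take a conformal embedding $\phi$ of a small ball about $0\in\R^3\subset\Sph^3$ into $M$. Let $U$ be the largest concentric open ball, possibly $\R^3$, to which $\phi$ extends as a conformal embedding. We first show that $\phi$ extends conformally to a neighbourhood of $\overline U\subset\Sph^3$.

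Choose finitely many conformal charts of $M$, each identified with $\B^3$, whose balls of radius $\frac12$ cover $M$. Let $V$ be a component of the preimage of one chart, such that $\phi(V)$ meets the ball of radius $\frac12$. By Liouville's Theorem, $\phi$ agrees on $V$ with a M\"obius map $G$. The set $U\cap G^{-1}(\B^3)$ is connected, so it equals $V$, by unique continuation. If $G(U)\subset\B^3$, then $V=U$. Otherwise $\phi(V)=G(U)\cap\B^3$ contains a ball of radius $\frac14$. Since $\phi$ is injective, there are only finitely many such components $V$. Hence each point of $\partial U$ lies in one of the corresponding open sets $G^{-1}(\B^3)$, and the maps $G$ provide the extension.

\medskip
If $U=\R^3$, then $\phi\colon\Sph^3\to M$ is a covering that is injective off a point. It is then a diffeomorphism, which we have excluded. So $U$ is bounded and, by maximality, $\phi$ is not injective on $\overline U$. As $\phi$ is open and is injective on $U$, two points of $\partial U$ have the same image, at which $\phi(U)$ touches itself from outside.

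Thus a slightly smaller ball is mapped onto a domain bounded by an umbilic sphere with two nearby sheets. In a conformal chart, after rescaling by the size of the gap, these sheets converge smoothly on compact sets to the planes $\{y_3=\pm1\}$.

\medskip
We join the sheets by catenoidal necks, a standard device (compare \cite{Kusner}). The catenoid with waist radius $s$ reaches the heights $\pm1$ at the radius $\rho=s\cosh(1/s)$. Flattening it onto the two planes between the radii $\rho$ and $2\rho$ costs $\int H^2=O(s^2/\rho^2)$. So the resulting neck has $\int|\mathring A|^2=8\pi+o(1)$ as $s\to0$.

Fix $s$, place $\gamma$ disjoint necks, and glue them to the two sheets with a cut--off function. Since $M$ is orientable, we obtain orientable surfaces of genus $\gamma$ with $\mathcal W_g$ arbitrarily close to $8\pi\gamma$. Equivalently, $\W_g$ is arbitrarily close to $4\pi$.
\end{proof}

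\begin{proof}[Proof of Theorem \ref{thmB}]
In the conformally round case, equality holds by conformal invariance. In all other cases, Propositions \ref{prop:local} and \ref{prop:flat} give the strict inequality, since $\beta_\gamma\geq2\pi^2>4\pi$.
\end{proof}

\section{Existence of minimizers}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\|g-g_0\|_{C^1}\le\epsilon$, where $\epsilon$ is small depending on $\gamma$. If $g$ is conformally round, Theorem \ref{thm:round}(a) applies. Otherwise, Theorem \ref{thmB} shows that a minimizing sequence $f_j$ satisfies
\begin{equation}\label{eq:strict}
\lim\mathcal W_g(f_j)<L:=2\beta_\gamma+8\pi(\gamma-1).
\end{equation}
By \eqref{eq:total} and \eqref{eq:dens}, $\limsup\W_0(f_j)\le\beta_\gamma+C\epsilon<8\pi$. So Theorem \ref{thm:compact} gives $f_j=G_j\circ\tilde f_j$, with $\tilde f_j\rightharpoonup\tilde f$. There are two cases.

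\medskip
\noindent\emph{Case: a subsequence of $G_j$ converges.} Then $f_j$ converges weakly to a conformal weak immersion $f$. By Lemma \ref{lem:weak}, $f$ minimizes $\W_g$ among weak immersions. It is smooth, by Theorem \ref{thm:reg}, and embedded, because $\W_0(f)<8\pi$.

\medskip
\noindent\emph{Case: $G_j$ diverges.} Along a subsequence, $G_j$ converges to a constant $q$, locally uniformly away from a point $q'$. The set $\tilde f^{-1}(q')$ has measure zero. By conformal invariance and Lemma \ref{lem:weak},
\begin{equation}\label{eq:conc}
\liminf_{j\to\infty}\int_{f_j^{-1}(B_r(q))}|\mathring A|^2\,d\Sigma\geq\mathcal W_{g_0}(\tilde f)\geq L\qquad\text{for every }r>0 .
\end{equation}

Choose a diffeomorphism $\psi$ of $\Sph^3$ that fixes $q$, is $C\epsilon$--close to the identity in $C^2$, and makes $g'=\psi^*g$ equal to $g_0$ at $q$. The immersions $f_j'=\psi^{-1}\circ f_j$ form a minimizing sequence for $g'$, and the same alternative applies to them. If the first case occurs, we are done.

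Otherwise, $f_j'$ satisfies \eqref{eq:conc} at some point $q''$. If $q''\neq q$, then \eqref{eq:dens} gives $\lim\mathcal W_g(f_j)\geq2L-C\epsilon$, contrary to \eqref{eq:strict}. So $q''=q$.

On $B_r(q)$ we have $|g'-g_0|\le Cr$. Moreover, the part of $f_j'$ in this ball has area at most $Cr^2$, because every M\"obius image of $f_j'$ has area at most $\W_0(f_j')$. By \eqref{eq:dens}, \eqref{eq:conc} and the Cauchy--Schwarz inequality,
\[
\lim\mathcal W_g(f_j)=\lim\mathcal W_{g'}(f_j')\geq L-Cr .
\]
Letting $r\to0$ contradicts \eqref{eq:strict}.
\end{proof}

\section{Final remarks}\label{sec:final}

We compute the minimum in Theorem \ref{thmA} for Berger spheres with $\tau>1$. The torus $T_{\qj}$ is parametrized by $(\cos t\,e^{iy},\sin t\,e^{-iy})$, with $0\le t<\pi$ and $0\le y<2\pi$. Its induced metric is $dt^2+G\,dy^2$, where $G=1+(\tau^2-1)\cos^22t$. Along it, $H=0$ and $\overline K=\tau^2+4(1-\tau^2)G^{-1}\sin^22t$. Therefore,
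\[
\W(T_{\qj})=4\pi\tau\big((\tau^2+4)\mathsf E-4\mathsf K\big)=2\pi^2-3\pi^2(\tau-1)+O((\tau-1)^2),
\]
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $1-\tau^{-2}$. The linear term agrees with \eqref{eq:Fstar}.

\medskip
This energy grows like $4\pi\tau^3$, and at $\tau=2$ it is already about $26.7>2\pi^2$. By Theorem \ref{thmB}, $T_{\qj}$ is not a minimizer for such $\tau$. We do not know the exact range in which it minimizes, nor what replaces it beyond that range. We also do not know whether the neighbourhood in Theorem \ref{thmC} can be chosen independently of the genus.

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{theorem}\label{thm:round}\leavevmode
\begin{enumerate}
\item[(a)] For each $\gamma\geq1$, we have $\beta_\gamma<8\pi$, and $\beta_\gamma$ is attained by a smooth surface \cite{Simon,Kusner,BK}. Every immersion with $\W_0<8\pi$ is an embedding \cite{LY}.
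\item[(b)] Every surface of positive genus satisfies $\W_0\geq2\pi^2$, with equality only for M\"obius images of $T$ \cite{MN}. In particular, $\beta_\gamma>2\pi^2$ for $\gamma\geq2$.
\item[(c)] For each $n\geq3$, the infimum of $\frac14\int|\vec H|^2$ over surfaces of genus $\gamma$ in $\R^n$ tends to $8\pi$ as $\gamma\to\infty$ \cite{KLS}.
\end{enumerate}
\end{theorem}

A \emph{weak immersion} is a map $f\in W^{2,2}\cap W^{1,\infty}(\Sigma,\Sph^3)$ whose induced metric is uniformly equivalent to a smooth one.

\begin{theorem}[Kuwert--Sch\"atzle \cite{KS}]\label{thm:compact}
Let $f_j\colon\Sigma\to\Sph^3$ be immersions of a surface of positive genus, with $\limsup\W_0(f_j)<8\pi$. After passing to a subsequence and reparametrizing, $f_j=G_j\circ\tilde f_j$, where $G_j$ is M\"obius and $\tilde f_j^*g_0=e^{2s_j}\mu_j$. Here the functions $s_j$ are uniformly bounded, the metrics $\mu_j$ have constant curvature and converge smoothly, and $\tilde f_j$ converges weakly in $W^{2,2}$ to a conformal weak immersion. For tori, the $\mu_j$ may be taken with constant coefficients.
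\end{theorem}

The hypothesis in \cite{KS} also involves the energies of connected sums. By Theorem \ref{thm:round}(b), these are at least $4\pi^2-4\pi>8\pi$, so they play no role.

\begin{theorem}[Mondino--Rivi\`ere \cite{MR}]\label{thm:reg}
Let $g$ be a smooth metric. A conformal weak immersion that is a critical point of $\W_g$ is smooth.
\end{theorem}

\begin{lemma}\label{lem:weak}
Every weak immersion of genus $\gamma$ satisfies $\W_g\geq\beta_\gamma(\Sph^3,g)$ and $\mathcal W_g=2\W_g+8\pi(\gamma-1)$. Along weakly $W^{2,2}$--convergent sequences with uniformly equivalent induced metrics, $\W_g$ is lower semicontinuous, and so is $\int|\mathring A|^2$ over any open set.
\end{lemma}

\section{Proofs of auxiliary lemmas}\label{app:proofs}

In coordinates, the density of $\W_g$ has the form
\begin{equation}\label{eq:density}
m_g(f)^2+V_g(f,Df),\qquad m_g(f)=P_g(f,Df)\cdot D^2f+S_g(f,Df).
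\end{equation}
Here $m_g(f)$ is $H/2$ times the square root of the area density, and $P_g,S_g,V_g$ are smooth functions on the $1$--jets of immersions. Similarly, the density of $\mathcal W_g$ is the squared norm of an expression that is affine in $D^2f$.

\begin{proof}[Proof of Lemma \ref{lem:weak}]
Along a subsequence, the coefficients in \eqref{eq:density} are bounded and converge almost everywhere. So $m_g(f_j)$ converges weakly in $L^2$, which gives the semicontinuity. The same applies to $\mathring A$.

For the first assertion, mollify $f$, as in \cite{SU}. Since $Df\in W^{1,2}$, the Poincar\'e inequality shows that the $1$--jets of the mollified maps are uniformly close to a compact set of jets of immersions. After radial projection, we obtain smooth immersions with uniformly equivalent metrics that converge to $f$ in $W^{2,2}$. Both energies converge, by dominated convergence.
\end{proof}

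\begin{proof}[Proof of Lemma \ref{lem:coercive}]
We extend $\W_g$ to $\R^4$--valued maps by radial projection. The $1$--jets of $x$ and of the $f_j$ lie in a fixed compact set of jets of immersions. Multiplying by a cut--off function equal to one near this set, we may assume that $P_g,S_g,V_g$ are defined everywhere and have bounded derivatives. We abbreviate $m_j=m_{g_j}$ and $m_0=m_{g_0}$.

We may assume $\delta_j>0$. Put $v_j=(f_j-x)/\delta_j$. Since $|D\W_{g_j}(x)v_j|\le C\|\mathcal E_{g_j}(T)\|_\infty$, it suffices to show that $\liminf I_j>0$, where
\[
I_j=\delta_j^{-2}\big(\W_{g_j}(f_j)-\W_{g_j}(x)-\delta_jD\W_{g_j}(x)v_j\big).
\]
Suppose that $\limsup I_j\le0$ along a subsequence. We may assume that $v_j\to v$ weakly in $W^{2,2}$ and strongly in $W^{1,4}$. From $|f_j|=1$ we get $\ip vx=0$.

\medskip
By Taylor's formula, $m_j(f_j)-m_j(x)-\delta_jDm_j(x)v_j$ is $O(\delta_j^2)$ in $L^1$. Moreover, $m_j(x)\to0$ uniformly, because $T$ is minimal for $g_0$. Hence
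\begin{equation}\label{eq:Ij}
I_j=\int\Big(\frac{m_j(f_j)-m_j(x)}{\delta_j}\Big)^2+\frac12\int D^2V_{g_0}[v,v]+o(1).
\end{equation}
The quotient in \eqref{eq:Ij} converges weakly in $L^2$ to $Dm_0(x)v$. Therefore, with $\phi=\ip vN$,
\[
0\geq\int\big(Dm_0(x)v\big)^2+\frac12\int D^2V_{g_0}[v,v]=\frac12D^2\W_0(x)[v,v]=\frac14\int_T(\Delta\phi+2\phi)(\Delta\phi+4\phi).
\]
The last equality is Weiner's second variation formula \cite{Weiner} (see also \cite{Rodrigues}).

The eigenvalues of $-\Delta$ on $T$ are $0,2,4,8,\dots$. So $\phi$ lies in the sum of the eigenspaces for $2$ and $4$. These consist of normal components of conformal vector fields. Thus $v=Z\circ x+Y$, where $Z$ is conformal and $Y$ is tangent to $T$.

\medskip
Let $\mu=x^*g_0$, and normalize $\mu_j$ to have the same determinant as $\mu$. From $f_j^*g_0=e^{2s_j}\mu_j$ we obtain the pointwise bound
\begin{equation}\label{eq:conf}
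|\mu_j-\mu|+|e^{2s_j}-1|\le C\delta_j|Dv_j| .
\end{equation}
Since the $\mu_j$ have constant coefficients, the traceless part of the variation of the induced metric along $v$ is constant. The field $Z$ does not contribute to it. So the traceless part of $\Lie_Y\mu$ is constant and, by integration, zero. Hence $Y$ is holomorphic, and therefore constant. This shows that $v\in\mathcal Z$. By orthogonality, $v=0$.

\medskip
Now \eqref{eq:Ij} gives $P_{g_j}(f_j,Df_j)\cdot D^2v_j\to0$ in $L^2$. The same then holds with $P_{g_0}$ in place of $P_{g_j}$. So the round mean curvature $H_j$ of $f_j$ satisfies $\|H_j\|_{L^2}=o(\delta_j)$. Finally, subtract the equations
\[
\Delta_{\mu_j}f_j=-e^{2s_j}(2f_j+H_jN_j)\quad\text{and}\quad\Delta_\mu x=-2x,
\]
and use \eqref{eq:conf}. We obtain $\Delta_{\mu_j}v_j\to0$ in $L^2$. Thus $v_j\to0$ in $W^{2,2}$, which contradicts $\|v_j\|_{W^{2,2}}=1$.
\end{proof}

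\end{document}
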